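\documentclass[11pt,a4paper]{amsart}

\usepackage[text={420pt,660pt},centering]{geometry}
\usepackage{amssymb,esint}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\renewcommand{\a}{\mathbf{a}}
\newcommand{\ahom}{\overline{\mathbf{a}}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\h}{\mathbf{h}}
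\newcommand{\jj}{\mathbf{j}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Lu}{\underline{L}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}

\title[A short proof of Lipschitz regularity]{A short proof of Lipschitz regularity for elliptic equations with random coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the large-scale Lipschitz estimate of Armstrong and Mourrat for quasilinear divergence-form equations with random coefficients. The coefficients are only assumed to be uniformly monotone, Lipschitz, stationary and $\alpha$--mixing, and we obtain the full range of stochastic integrability exponents, for algebraic as well as stretched exponential mixing rates. In place of subadditive quantities and convex duality, we use the classical fixed-point iteration for the corrector, with each step truncated at a finite but rapidly growing range.
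\end{abstract}


\maketitle

\section{Introduction}

\subsection{Informal summary of the main result}
This paper concerns the large-scale regularity of solutions of the quasilinear equation
\begin{equation}\label{e.pde}
-\nabla\cdot \a(\nabla u(x),x) = f(x) \quad \mbox{in } B_R\subseteq\Rd,
\end{equation}
where $\a$ is Lipschitz and uniformly monotone in the gradient variable, and is a stationary, mixing random field in~$x$. For general measurable coefficients, $\nabla u$ need not be locally bounded. Armstrong and Mourrat~\cite{AM} proved that randomness restores a gradient bound above a random scale~$\X$. Roughly speaking, if $f=0$ and the mean of $|\nabla u|^2$ over $B_R$ is of order one, then its mean over $B_r$ stays bounded for all $r\in[\X,R/2]$. They also determined the integrability of~$\X$. If the mixing rate at distance $t$ is $t^{-\beta}$, then $\E[\X^\theta]<\infty$ for all $\theta<\beta$. If it is $\exp(-t^\gamma)$, then $\E[\exp(\X^s)]<\infty$ for all $s<d\gamma/(d+\gamma)$.

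\smallskip

Our purpose is to give a much simpler proof of this theorem, under the same hypotheses and with the same exponents. The only estimates we quote are the deterministic ones of Caccioppoli, Meyers and De Giorgi--Nash. The minimal scale turns out to depend only logarithmically on the size of the solution. This improves the statement in~\cite{AM} for large solutions and corrects it in a degenerate case; see Remark~\ref{r.compare}.

\subsection{Motivation and previous works}
Avellaneda and Lin~\cite{AL} showed that equations with periodic coefficients inherit the regularity of the homogenized equation. Armstrong and Smart~\cite{AS} made this principle quantitative and applied it to random convex integral functionals with a finite range of dependence. Their proof has two parts. The first is a Campanato iteration, which requires only that the homogenization errors be summable over dyadic scales (see also~\cite{ASh}). We keep this part. The second, which is much harder, is a rate of homogenization, obtained by comparing a subadditive energy with a superadditive one. To reach general monotone maps, \cite{AM} represents $\a$ by a convex function of the gradient and the flux, and closes the gap between the two energies by a long argument in which minimizers on overlapping cubes are patched together.

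\smallskip

The subadditive method has since been streamlined considerably: for nonsymmetric linear equations and for convex functionals in~\cite[Chapters 10 and 11]{AKM}, and for linear equations under a general mixing condition in~\cite{AK}. Another line of work is based on correctors. Gloria, Neukamm and Otto~\cite{GNO} derived large-scale regularity for linear systems from the sublinearity of the corrector $\phi$ and the flux corrector $\sigma$, and we borrow the pair $(\phi,\sigma)$ from them. Fischer and Neukamm~\cite{FN} obtained optimal rates for nonlinear equations under a spectral gap assumption, with weaker stochastic integrability. The closest work in spirit is perhaps that of Gloria and Otto~\cite{GO}, who treat linear equations with a finite range of dependence without variational arguments, using approximately local fields produced by the parabolic semigroup. We know of no proof other than that of~\cite{AM} which covers general monotone maps under $\alpha$--mixing.

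\smallskip

All of these works on random coefficients prove algebraic rates of homogenization, and \cite[Theorem 3.1]{AM} is such a result. We do not reprove it. A much slower rate is enough for the Lipschitz estimate, and it costs nothing in stochastic integrability.

\subsection{An overview of the approach}
Given a slope $\xi$, we look for a function $\phi$ whose flux $\g=\a(\xi+\nabla\phi,\cdot)$ is nearly divergence-free. There is a classical way to improve a guess: compute the gradient part $\nabla\psi$ of $\g$ and subtract a small multiple of $\psi$ from $\phi$. This is the contraction of Zarantonello~\cite{Z}, known in the mechanics of composites as the scheme of Moulinec and Suquet~\cite{MS}. For linear equations it generates the Neumann series studied in~\cite{CN,B}. The obstacle to combining it with a mixing condition is that the Helmholtz projection is nonlocal.

\smallskip

We therefore decompose only $\g-\zeta*\g$, where $\zeta$ is a compactly supported radial mollifier. By Newton's theorem, this is done by a compactly supported kernel, so every iterate is an exactly local function of the coefficients. The neglected part $\zeta*\g$ is a spatial average of a local field, and is thus nearly constant if $\zeta$ is wide enough. After $k$ steps we obtain an approximate corrector with range $\exp(Ck^3)$ and error $\exp(-ck)$. This construction, Lemma~\ref{l.correctors}, is the main new point. The general idea of deducing locality from a contraction with local steps has been used in numerical homogenization, see~\cite{KPY}.

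\smallskip

At scale $r=2^n$ we stop after about $n^{1/4}$ steps. The error is then smaller than any power of $1/n$, while the range and the deterministic size of the corrector are $r^{o(1)}$. As far as exponents are concerned, we are averaging bounded functions of the coefficients in unit cubes, and a single moment bound gives both tail estimates. Finally, we compare arbitrary solutions with homogenized ones by a quantitative form of the oscillating test function argument of Murat and Tartar (see~\cite{T}).

\subsection{Statement of hypotheses and main result}
We adopt the setting of~\cite{AM}. Let $d\geq2$, $K_0\geq0$ and $\Lambda\geq3$. Let $\Omega$ consist of the functions $F\in L^\infty_{\mathrm{loc}}(\Rd\times\Rd\times\Rd)$ such that, for every~$x$,
\begin{equation}\label{e.F}
\left\{
\begin{aligned}
& F(\xi,q,x)-\tfrac1{2\Lambda}\left(|\xi|^2+|q|^2\right) \ \mbox{ is convex in } (\xi,q),\\
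& F(\xi,q,x)-\tfrac\Lambda2\left(|\xi|^2+|q|^2\right) \ \mbox{ is concave in } (\xi,q),\\
& \inf_{q\in\Rd}\left(F(\xi,q,x)-\xi\cdot q\right)=0 \ \mbox{ for all } \xi\in\Rd.
\end{aligned}
\right.
\end{equation}
We write $\a(\xi,x)$ for the unique $q$ attaining the infimum. For $u\in H^1(B_R)$ and $f\in L^2(B_R)$, set
\begin{equation*}
\J[u,f]:=\inf\left\{\int_{B_R}\left(F(\nabla u,\g,x)-\nabla u\cdot\g\right)dx \,:\, \g\in L^2(B_R;\Rd),\ -\nabla\cdot\g=f\right\}.
\end{equation*}
The condition $\J[u,f]=0$ is another way of writing~\eqref{e.pde}; see Lemma~\ref{l.structure}.

\smallskip

For a Borel set $U\subseteq\Rd$, let $\F_U$ be the $\sigma$--algebra generated by the integrals $\int_UF(\xi,q,x)\varphi(x)\,dx$ with $\xi,q\in\Rd$ and $\varphi\in C^\infty_c(\Rd)$. The probability measure $\P$ on $(\Omega,\F_{\Rd})$ always satisfies the first three conditions below. The fourth is used only where it is mentioned.
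\begin{enumerate}
\item[(P1)] Almost surely, $\inf_{\xi,q}F(\xi,q,x)\geq-K_0^2$ for almost every $x$.
\item[(P2)] $\P$ is invariant under the shifts $F\mapsto F(\cdot,\cdot,\cdot+z)$, $z\in\Zd$.
\item[(P3)] For some $\beta,C_3>0$, the function $\varrho(t)=C_3(1+t)^{-\beta}$ satisfies
\begin{equation}\label{e.mixing}
\left|\P[A\cap B]-\P[A]\,\P[B]\right|\leq\varrho(\dist(U,V))
\end{equation}
whenever $U,V$ are Borel sets, $A\in\F_U$ and $B\in\F_V$.
\item[(P4)] For some $\gamma,C_4>0$, the same is true of $\varrho(t)=C_4\exp(-t^\gamma)$.
\end{enumerate}
We use the normalized norms $\|g\|_{\Lu^p(U)}:=(\fint_U|g|^p)^{1/p}$.

\begin{theorem}[Lipschitz regularity]\label{t.lip}
Suppose that (P1), (P2) and (P3) hold, and let $p>d$ and $\theta\in(0,\beta)$. There are a constant $C(d,\Lambda,\beta,C_3,p,\theta)$ and a random variable $\X\geq1$ with
\begin{equation}\label{e.weakSI}
\E\left[\X^\theta\right]\leq C
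\end{equation}
for which the following is true almost surely. Let $R\geq1$, let $u\in H^1(B_R)$ and $f\in L^p(B_R)$ satisfy $\J[u,f]=0$, and put
\begin{equation}\label{e.M}
M:=K_0+\frac1R\inf_{b\in\R}\|u-b\|_{\Lu^2(B_R)}+R\,\|f\|_{\Lu^p(B_R)}.
\end{equation}
Then
\begin{equation}\label{e.lip}
\fint_{B_r}|\nabla u|^2\leq CM^2 \quad\mbox{whenever}\quad \X\left(1+|\log M|\right)^{2/\theta}\leq r\leq\frac R2.
\end{equation}
If (P4) also holds, then $\X$ can be chosen so that
\begin{equation}\label{e.strongSI}
\E\left[\exp(\X^s)\right]\leq C' \quad\mbox{for all}\quad 0<s<\frac{d\gamma}{d+\gamma},
\end{equation}
where $C'$ may also depend on $(\gamma,C_4,s)$, and
\begin{equation}\label{e.lip2}
\fint_{B_r}|\nabla u|^2\leq CM^2 \quad\mbox{whenever}\quad \X\left(1+|\log M|\right)\leq r\leq\frac R2.
\end{equation}
\end{theorem}

If $M=0$, then $u$ is constant, so we always assume that $M>0$.

\begin{remark}\label{r.compare}
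In~\cite[Theorem 1.1]{AM}, the lower bounds on $r$ are $\X(1+M)^{2d/\theta}$ and $\X\log(1+M)$. If $M\geq1$, which is automatic when $K_0\geq1$, then
\[
1+|\log M|\leq\min\{1+M,\ 3\log(1+M)\}.
\]
Theorem~\ref{t.lip} therefore gives both assertions, with $3\X$ in place of $\X$, and improves the power in the first to a logarithm. Since $M\geq K_0$, it also gives them for all solutions when $0<K_0<1$, once $\X$ is multiplied by a constant depending on~$K_0$.

As worded, the theorem in~\cite{AM} also allows $K_0=0$ and has constants which are uniform as $K_0\to0$. In this degenerate limit it needs a correction: we show in Appendix~\ref{s.small} that the lower bound on $r$ must in general diverge as $M\to0$. This is the reason for the absolute values in~\eqref{e.lip} and~\eqref{e.lip2}.
\end{remark}

\begin{remark}
The function $F$ is used only through Lemma~\ref{l.structure}. The proof thus applies directly to any stationary, mixing field of uniformly monotone and Lipschitz maps with $\a(0,\cdot)$ bounded, with no need for a representation theorem. The only scalar ingredient is the estimate~\eqref{e.DGN} for the homogenized equation, so, as in~\cite{AM}, the argument covers systems for which that estimate holds. If $F$ is positively homogeneous of degree two, then the variables $\Y_j$ in Section~\ref{ss.proof} all coincide and the factors $1+|\log M|$ can be dropped.
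\end{remark}

\subsection{Outline of the paper}
Section~\ref{s.equation} collects the deterministic facts we use. In Section~\ref{s.lipschitz} we reduce Theorem~\ref{t.lip} to a probabilistic statement, proved in Section~\ref{s.correctors}, and a deterministic one, proved in Section~\ref{s.compare}. Appendix~\ref{s.mixing} contains the moment bound through which the mixing conditions enter. Appendix~\ref{s.small} is not needed for the theorem.

Unless otherwise indicated, $C$ and $c$ are positive constants which depend only on $(d,\Lambda,\beta,C_3)$ and may change from line to line.

\section{Basic properties of the equation}\label{s.equation}

\subsection{From the functional to the equation}
The following elementary facts are essentially contained in~\cite[Section 2]{AM}.

\begin{lemma}\label{l.structure}
Let $F\in\Omega$. Then $\J[u,f]=0$ if and only if $u$ is a weak solution of~\eqref{e.pde}. For all $\xi,\xi',x\in\Rd$,
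\begin{equation}\label{e.mono}
|\xi'-\xi|^2+|\a(\xi',x)-\a(\xi,x)|^2\leq2\Lambda\,(\xi'-\xi)\cdot\left(\a(\xi',x)-\a(\xi,x)\right).
\end{equation}
If $F(\cdot,\cdot,x)\geq-K_0^2$, then $|\a(0,x)|\leq\sqrt{2\Lambda}\,K_0$.
\end{lemma}

\begin{proof}
We omit $x$. Uniform convexity gives $F(\xi,q)-\xi\cdot q\geq\frac1{2\Lambda}|q-\a(\xi)|^2$. Hence, if $\J[u,f]=0$, a minimizing sequence converges in $L^2$ to $\a(\nabla u)$, and~\eqref{e.pde} follows. For the converse, take $\g=\a(\nabla u)$.

Let $q=\a(\xi)$ and $q'=\a(\xi')$. Using uniform convexity, and the last line of~\eqref{e.F} at the midpoint of $(\xi,q)$ and $(\xi',q')$, we get
\[
\xi\cdot q+\xi'\cdot q'=F(\xi,q)+F(\xi',q')\geq\tfrac12(\xi+\xi')\cdot(q+q')+\tfrac1{4\Lambda}\left(|\xi'-\xi|^2+|q'-q|^2\right),
\]
which is~\eqref{e.mono}. Finally, let $q=\a(0)$. The function $\xi\mapsto F(\xi,q)-\xi\cdot q$ is nonnegative and vanishes at $0$, so it is at most $\frac\Lambda2|\xi|^2$ by the second line of~\eqref{e.F}. Choosing $\xi=-q/\Lambda$ gives $-K_0^2\leq-|q|^2/2\Lambda$.
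\end{proof}

Inequality~\eqref{e.mono} implies that $\a$ is uniformly monotone and Lipschitz. Completing the square turns it into a contraction property:
\begin{equation}\label{e.contract}
\left|\a(\xi',x)-\a(\xi,x)-\Lambda(\xi'-\xi)\right|\leq\kappa\Lambda\,|\xi'-\xi|,\qquad\kappa:=\sqrt{1-\Lambda^{-2}}<1.
\end{equation}

\subsection{Classical estimates}
Suppose that $\a$ satisfies~\eqref{e.mono} and $|\a(0,\cdot)|\leq K$. The Dirichlet problem for~\eqref{e.pde} is uniquely solvable in $H^1$. We use the following estimates, in which $C$ and $\ep,\alpha\in(0,1)$ depend only on $(d,\Lambda)$.

\smallskip

\emph{The Caccioppoli inequality.} If $u$ solves~\eqref{e.pde} in $B_{2r}$, then
\begin{equation}\label{e.cacc}
\|\nabla u\|_{\Lu^2(B_r)}\leq C\Big(K+r^{-1}\inf_{b\in\R}\|u-b\|_{\Lu^2(B_{2r})}+r\|f\|_{\Lu^2(B_{2r})}\Big).
\end{equation}

\emph{The Meyers estimates.} Let $f=0$. If $u$ is a solution in $B_2$, and $v$ is a solution in $B_1$ with $v-g\in H^1_0(B_1)$, then
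\begin{equation}\label{e.meyers}
\begin{aligned}
\|\nabla u\|_{L^{2+\ep}(B_1)}&\leq C\Big(K+\inf_{b\in\R}\|u-b\|_{L^2(B_2)}\Big),\\
\|\nabla v\|_{L^{2+\ep}(B_1)}&\leq C\left(K+\|\nabla g\|_{L^{2+\ep}(B_1)}\right).
\end{aligned}
\end{equation}

\emph{The De Giorgi--Nash estimate.} If $\a$ does not depend on $x$ and $v$ is a solution in $B_r$ with $f=0$, then, for every affine function $l$,
\begin{equation}\label{e.DGN}
\|\nabla(v-l)\|_{L^\infty(B_{r/2})}+r^\alpha[\nabla v]_{C^{0,\alpha}(B_{r/2})}\leq Cr^{-1}\|v-l\|_{\Lu^2(B_r)}.
\end{equation}

See~\cite{Me} and~\cite[Chapters 6--8]{Giu}. These are all results on linear equations with measurable coefficients. Indeed, by~\eqref{e.contract} we can write $\a(\xi',x)-\a(\xi,x)=A(\xi'-\xi)$ for a matrix $A$ with $|A-\Lambda I|\leq\kappa\Lambda$. For~\eqref{e.DGN}, one applies the linear theory to $v-l$ and to its difference quotients.

\section{Lipschitz regularity: structure of the proof of Theorem~\ref{t.lip}}\label{s.lipschitz}

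\subsection{Two ingredients in the proof}
For a matrix field $\sigma$, we write $(\nabla\cdot\sigma)_i:=\sum_j\partial_j\sigma_{ij}$. This vector field is divergence-free if $\sigma$ is skew-symmetric.

\begin{definition}
Let $\ahom:\Rd\to\Rd$ and $\delta\in(0,1]$. The ball $B_r$ is \emph{$\delta$--good} if, for every $\xi\in\delta\Zd\cap B_{1/\delta}$, there are a function $\phi$ and a skew-symmetric matrix field $\sigma$, both in $H^1(B_r)$, such that
\begin{equation}\label{e.good}
\fint_{B_r}\left(\left|\a(\xi+\nabla\phi,x)-\ahom(\xi)-\nabla\cdot\sigma\right|^2+r^{-2}|\phi|^2+r^{-2}|\sigma|^2\right)dx\leq\delta^{d+4}.
\end{equation}
\end{definition}

The first ingredient says that large balls are good. For $n\in\N=\{0,1,\ldots\}$, set
\[
\delta_n:=\exp\big(-n^{1/5}\big).
\]

\begin{proposition}[Large balls are good]\label{p.good}
Suppose that $K_0\leq1$. There are a deterministic map $\ahom:\Rd\to\Rd$, satisfying~\eqref{e.mono} and $|\ahom(0)|\leq C$, and a random variable $\Y\geq1$, such that $B_{2^n}$ is $\delta_n$--good whenever $2^n\geq\Y$. For every $\theta\in(0,\beta)$ we have
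\begin{equation}\label{e.tail3}
\P[\Y>t]\leq Ct^{-\theta}\qquad(t\geq1),
\end{equation}
with $C$ depending also on $\theta$. Under (P4), for every $s\in(0,d\gamma/(d+\gamma))$ we have
\begin{equation}\label{e.tail4}
\P[\Y>t]\leq C\exp(-t^s)\qquad(t\geq1),
\end{equation}
with $C$ depending also on $(\gamma,C_4,s)$.
\end{proposition}

The second says that the equation homogenizes in a good ball.

\begin{proposition}[Deterministic comparison]\label{p.compare}
Let $\a$ and $\ahom$ satisfy~\eqref{e.mono}, with $|\a(0,\cdot)|\leq K$ and $|\ahom(0)|\leq K$. There are $\nu(d,\Lambda)>0$ and $C(d,\Lambda,K)$ with the following property. Suppose that $B_r$ is $\delta$--good and that $u$ solves~\eqref{e.pde} in $B_{2r}$, with
\[
\frac1{2r}\inf_{b\in\R}\|u-b\|_{\Lu^2(B_{2r})}\leq1\quad\mbox{and}\quad r\|f\|_{\Lu^2(B_{2r})}\leq1.
\]
Then there is a solution $v\in H^1(B_r)$ of $\nabla\cdot\ahom(\nabla v)=0$ such that
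\[
r^{-1}\|u-v\|_{\Lu^2(B_r)}\leq C\left(\delta^\nu+r\|f\|_{\Lu^2(B_{2r})}\right).
\]
\end{proposition}

\subsection{Proof of Theorem~\ref{t.lip}}\label{ss.proof}
We use the Campanato iteration of~\cite{AS}, first for solutions of size at most a small constant. The general case follows by rescaling the coefficients. In this subsection, constants may also depend on $p$ and $\theta$.

\begin{proof}[Proof of Theorem~\ref{t.lip}]
In Steps 1 and 2 we assume that $M\leq1$, and in particular $K_0\leq1$. Take $\ahom$ and $\Y$ from Proposition~\ref{p.good}, and define
\[
D(r):=\frac1r\inf_{b\in\R}\|u-b\|_{\Lu^2(B_r)},\qquad E(r):=\frac1r\inf_{l\ \mathrm{affine}}\|u-l\|_{\Lu^2(B_r)}.
\]

\emph{Step 1.} We improve the flatness of $u$ at one scale. Suppose that $r=2^n\in[\Y,R/2]$ and $D(2r)\leq1$. By H\"older's inequality,
\begin{equation}\label{e.f}
r\|f\|_{\Lu^2(B_{2r})}\leq M(r/R)^{1-d/p}\leq1.
\end{equation}
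Proposition~\ref{p.compare} thus provides a solution $v$ of the homogenized equation with
\[
r^{-1}\|u-v\|_{\Lu^2(B_r)}\leq C\omega(r),\qquad\omega(r):=\delta_n^\nu+M(r/R)^{1-d/p}.
\]
We approximate $v$ by its affine Taylor polynomial at the origin. By~\eqref{e.DGN} and the triangle inequality, for every $\tau\in(0,\frac14]$,
\[
E(2\tau r)\leq C\tau^\alpha E(2r)+C\tau^{-1-d/2}\omega(r).
\]
Fixing $\tau$ to be a sufficiently small power of two, we obtain
\begin{equation}\label{e.flat}
E(2\tau r)\leq\tfrac12E(2r)+C\omega(r).
\end{equation}
We also have
\begin{equation}\label{e.slope}
D(2\tau r)\leq D(2r)+CE(2r).
\end{equation}
To see this, compare $u$ with its best affine approximation in $B_{2r}$, and note that for an affine function the quantity $D$ does not depend on the radius.

\smallskip

\emph{Step 2.} We show that there are constants $c_0\in(0,1]$ and $n_0\in\N$ such that
\begin{equation}\label{e.unit}
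M\leq c_0\quad\implies\quad\|\nabla u\|_{\Lu^2(B_r)}\leq C\quad\mbox{for all } r\in[2^{n_0}\Y,R/2].
\end{equation}
Let $r_0$ be the largest power of two not exceeding $R/2$. Set $r_i:=\tau^ir_0$, $D_i:=D(2r_i)$ and $E_i:=E(2r_i)$, so that $E_0\leq D_0\leq CM$. Suppose that $r_k\geq2^{n_0}\Y$ and that $D_i\leq1$ for all $i<k$. Summing~\eqref{e.slope} and then~\eqref{e.flat} over these scales gives
\[
D_k\leq D_0+C\sum_{i<k}E_i\leq D_0+CE_0+C\sum_{i<k}\omega(r_i)\leq CM+C\sum_{n\geq n_0}\delta_n^\nu.
\]
The series converges, so we can fix $c_0$ and $n_0$ which make the right side at most $1$ when $M\leq c_0$. By induction, $D_k\leq1$ whenever $r_k\geq2^{n_0}\Y$. Hence $D(2r)\leq C$ for all $r\in[2^{n_0}\Y,R/2]$. Since~\eqref{e.f} holds for all these radii, \eqref{e.unit} follows from~\eqref{e.cacc}.

\smallskip

\emph{Step 3.} We treat general $K_0$ and $M$. For each $j\in\Z$ with $2^j\geq K_0$, the function
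\[
F_j(\xi,q,x):=4^{-j}F(2^j\xi,2^jq,x)
\]
belongs to $\Omega$. Its law satisfies (P1) with the constant $2^{-j}K_0\leq1$, and the other hypotheses with unchanged constants. Let $\Y_j$ be the random variable which Proposition~\ref{p.good} associates with $F_j$.

Given $u$, choose $j$ such that $c_02^{j-1}<M\leq c_02^j$. Then $2^j\geq K_0$ and $1+|j|\leq C(1+|\log M|)$. The pair $(2^{-j}u,2^{-j}f)$ solves the equation associated with $F_j$, and its size in the sense of~\eqref{e.M} is $2^{-j}M\leq c_0$. By~\eqref{e.unit},
\[
\|\nabla u\|_{\Lu^2(B_r)}\leq C2^j\leq CM\quad\mbox{for all } r\in[2^{n_0}\Y_j,R/2].
\]
Therefore~\eqref{e.lip} holds with
\[
\X:=1+C\sup_j\,(1+|j|)^{-2/\theta}\,\Y_j.
\]
Applying~\eqref{e.tail3} with an exponent in $(\theta,\beta)$, we get $\E[\Y_j^\theta]\leq C$ uniformly in $j$. Thus $\E[\X^\theta]\leq C+C\sum_j(1+|j|)^{-2}\leq C$, which is~\eqref{e.weakSI}.

Under (P4) we take instead $\X:=1+C\sup_j(1+|j|)^{-1}\Y_j$, which gives~\eqref{e.lip2}. By~\eqref{e.tail4}, for every $s\in(0,d\gamma/(d+\gamma))$ and $t\geq1$,
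\[
\P\Big[\sup_j\,(1+|j|)^{-1}\Y_j>t\Big]\leq C'\sum_{j\in\Z}\exp\left(-t^s(1+|j|)^s\right)\leq C'\exp(-t^s).
\]
As the range of $s$ is open, this implies~\eqref{e.strongSI}.
\end{proof}

\section{Construction of local correctors}\label{s.correctors}

This section is devoted to Proposition~\ref{p.good}, so we assume that $K_0\leq1$.

\subsection{Local stationary fields}
By a \emph{field} we mean a measurable map $G$ from $\Omega$ to $L^2_{\mathrm{loc}}(\Rd)$, possibly vector- or matrix-valued, which commutes with $\Zd$--translations. We call it \emph{$\ell$--local} if its restriction to each ball $B_r(x)$ is $\F_{B_{r+\ell}(x)}$--measurable. Differentiation preserves locality, and convolution with a kernel vanishing outside $B_L$ increases $\ell$ by $L$. If $G$ is $\ell$--local, then so is $\a(G,\cdot)$.\footnote{For bounded $U$, the function $F(\xi,q,\cdot)$ is a weakly, hence strongly, $\F_U$--measurable element of $L^2(U)$. So is $\a(\xi,\cdot)$, being a limit of minimizers over finite sets of $q$. One then approximates $G$ by simple functions.}

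Define
\[
\langle G\rangle:=\E\int_{[0,1]^d}G,\qquad\|G\|:=\langle|G|^2\rangle^{1/2},\qquad[G]_\ell:=\esssup_\Omega\,\sup_{x\in\Rd}\|G\|_{\Lu^2(B_\ell(x))},
\]
and let $\chi_\ell:=|B_\ell|^{-1}\mathbf 1_{B_\ell}$. For $L\geq\ell$ we have
\begin{equation}\label{e.scales}
\chi_L\leq2^d\chi_{2L}*\chi_\ell,\qquad\mbox{and}\qquad\|G\|\leq[G]_L\leq2^{d/2}[G]_\ell.
\end{equation}
If $\psi$ and $\jj$ are fields with $\|\psi\|+\|\nabla\psi\|+\|\jj\|<\infty$, then
\begin{equation}\label{e.orth}
\nabla\cdot\jj=0\quad\implies\quad\langle\nabla\psi\cdot\jj\rangle=0,
\end{equation}
because $\E[\nabla\psi\cdot\jj]$ is the divergence of the periodic function $\E[\psi\jj]$.

\begin{lemma}[Local Helmholtz decomposition]\label{l.helmholtz}
Let $\zeta$ be a bounded radial probability density vanishing outside $B_L$. Every $\g\in L^2_{\mathrm{loc}}(\Rd;\Rd)$ can be written as
\begin{equation}\label{e.helmholtz}
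\g=\zeta*\g+\nabla\psi+\nabla\cdot\sigma,
\end{equation}
where $\sigma$ is skew-symmetric, and $\psi$ and $\sigma$ are convolutions of $\g$ with kernels which depend only on $\zeta$ and vanish outside $B_L$. For every $x\in\Rd$,
\begin{equation}\label{e.helmbound}
L^{-1}\|(\psi,\sigma)\|_{L^2(B_L(x))}+\|\nabla(\psi,\sigma)\|_{L^2(B_L(x))}\leq C(d)\,\|\g\|_{L^2(B_{2L}(x))}.
\end{equation}
\end{lemma}

\begin{proof}
The radial vector field
\[
\Gamma(x):=\frac{x}{|\partial B_1|\,|x|^d}\int_{|y|>|x|}\zeta(y)\,dy
\]
vanishes outside $B_L$ and satisfies $\|\Gamma\|_{L^1}\leq L$ and $\partial_i\Gamma_j=\partial_j\Gamma_i$. Its divergence is the Dirac mass at the origin minus $\zeta$. Set
\[
\psi:=\sum_j\Gamma_j*g_j,\qquad\sigma_{ij}:=\Gamma_j*g_i-\Gamma_i*g_j.
\]
Then $\sum_j\partial_j\sigma_{ij}=g_i-\zeta*g_i-\partial_i\psi$, which is~\eqref{e.helmholtz}. The Fourier transform of $\partial_i\Gamma_j$ is $y_iy_j|y|^{-2}(1-\widehat\zeta(y))$, which is bounded by $2$. By Young's inequality and Plancherel's theorem, \eqref{e.helmbound} holds with both balls replaced by $\Rd$. It remains to apply this to $\g\mathbf 1_{B_{2L}(x)}$.
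\end{proof}

\subsection{The truncated iteration}
The next lemma is the heart of the proof. For $k\in\N$, set $\ell_k:=4^{k^3}$.

\begin{lemma}\label{l.correctors}
There is a map $\ahom$ satisfying~\eqref{e.mono} and $|\ahom(0)|\leq C$ with the following property. For every $\xi\in\Rd$ and $k\in\N$, there are fields $\phi_k,\sigma_k$ in $H^1_{\mathrm{loc}}$, with $\sigma_k$ skew-symmetric, such that
\[
\h_k:=\a(\xi+\nabla\phi_k,\cdot)-\ahom(\xi)-\nabla\cdot\sigma_k
\]
is $\ell_{k+1}$--local and
\begin{gather}
\|\h_k\|\leq Ce^{-ck}(1+|\xi|),\label{e.small}\\
[\h_k]_{\ell_{k+1}}+[\phi_k]_{\ell_{k+1}}+[\sigma_k]_{\ell_{k+1}}\leq C^{k+1}\ell_{k+1}(1+|\xi|).\label{e.crude}
\end{gather}
\end{lemma}

\begin{proof}
Write $N:=1+|\xi|$.

\smallskip

\emph{Step 1.} We define the iteration. Start from $\phi_0:=0$. Given an $\ell_k$--local field $\phi_k$, let
\[
\g_k:=\a(\xi+\nabla\phi_k,\cdot)\qquad\mbox{and}\qquad\zeta_k:=\chi_{\ell_{k+1}/2}*\chi_{\ell_k}.
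\]
Since $\ell_{k+1}\geq4\ell_k$, we may apply Lemma~\ref{l.helmholtz} with $L=\ell_{k+1}-\ell_k$. It gives $\ell_{k+1}$--local fields $\psi_k$ and $\sigma_k$ such that
\begin{equation}\label{e.decomp}
\g_k=\langle\g_k\rangle+\e_k+\nabla\psi_k+\nabla\cdot\sigma_k,\qquad\e_k:=\zeta_k*\g_k-\langle\g_k\rangle.
\end{equation}
We set $\phi_{k+1}:=\phi_k-\Lambda^{-1}\psi_k$. By~\eqref{e.contract}, we have pointwise
\begin{equation}\label{e.step}
|\g_{k+1}-\g_k+\nabla\psi_k|\leq\kappa|\nabla\psi_k|,\qquad\mbox{and hence}\qquad|\g_{k+1}-\g_k|\leq2|\nabla\psi_k|.
\end{equation}
Together with~\eqref{e.helmbound} and~\eqref{e.scales}, this gives $[\g_{k+1}]_{\ell_{k+1}}\leq C[\g_k]_{\ell_k}$. As $|\g_0|\leq CN$, we obtain
\begin{equation}\label{e.apriori}
[\g_k]_{\ell_k}+[\nabla(\psi_k,\sigma_k)]_{\ell_{k+1}}+\ell_{k+1}^{-1}[(\psi_k,\sigma_k)]_{\ell_{k+1}}\leq C^{k+1}N.
\end{equation}
In particular, all of these fields have finite norm.

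\smallskip

\emph{Step 2.} We estimate the truncation error $\e_k$. The field $\chi_{\ell_k}*\g_k$ is continuous, $2\ell_k$--local and bounded by $C^{k+1}N$, and its mean is $\langle\g_k\rangle$. We apply Lemma~\ref{l.moments} to each of its components, with $m=1$ and $L=\ell_{k+1}/2$. By (P3),
\begin{equation}\label{e.ek}
\|\e_k\|\leq C^{k+1}N\left((\ell_k/\ell_{k+1})^{d/2}+\ell_k^{-\beta/2}+\ell_{k+1}^{-1}\right)\leq C^{k+1}Ne^{-ck^2}\leq CN\kappa^k.
\end{equation}

\emph{Step 3.} We show that the iteration still contracts. Subtracting~\eqref{e.decomp} for two consecutive indices, we see that $\nabla\psi_{k+1}$ differs from
\[
(\g_{k+1}-\g_k+\nabla\psi_k)+\e_k-\e_{k+1}
\]
by a divergence-free field. Multiply by $\nabla\psi_{k+1}$ and take the mean. By~\eqref{e.orth}, \eqref{e.step} and~\eqref{e.ek},
\[
\|\nabla\psi_{k+1}\|\leq\kappa\|\nabla\psi_k\|+CN\kappa^k.
\]
It follows that
\begin{equation}\label{e.psik}
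\|\nabla\psi_k\|\leq CN(k+1)\kappa^k\leq CNe^{-ck}.
\end{equation}

\emph{Step 4.} We define $\ahom$ and conclude. By~\eqref{e.step} and~\eqref{e.psik}, the limit $\ahom(\xi):=\lim_k\langle\g_k\rangle$ exists, with $|\ahom(\xi)|\leq CN$ and $|\ahom(\xi)-\langle\g_k\rangle|\leq CNe^{-ck}$. Since
\[
\h_k=\left(\langle\g_k\rangle-\ahom(\xi)\right)+\e_k+\nabla\psi_k,
\]
we obtain~\eqref{e.small}. The bound~\eqref{e.crude} follows from~\eqref{e.apriori}, \eqref{e.scales} and $\phi_k=-\Lambda^{-1}\sum_{i<k}\psi_i$.

It remains to check~\eqref{e.mono} for $\ahom$. Use primes for the fields built from a second slope $\xi'$. Apply~\eqref{e.mono} to $\xi+\nabla\phi_k$ and $\xi'+\nabla\phi_k'$, and take the mean. Jensen's inequality, \eqref{e.orth} and the fact that $\g_k-\h_k$ and $\g_k'-\h_k'$ are divergence-free give
\[
|\xi'-\xi|^2+|\langle\g_k'-\g_k\rangle|^2\leq2\Lambda\,(\xi'-\xi)\cdot\langle\g_k'-\g_k\rangle+2\Lambda\left\langle\nabla(\phi_k'-\phi_k)\cdot(\h_k'-\h_k)\right\rangle.
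\]
The norms $\|\nabla\phi_k\|$ and $\|\nabla\phi_k'\|$ are bounded by~\eqref{e.psik}, so the last term tends to zero by~\eqref{e.small}. Sending $k\to\infty$ finishes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{p.good}}
We now pass from the mean of $|\h_k|^2$ to its spatial averages.

\begin{proof}[Proof of Proposition~\ref{p.good}]
Take $\ahom$ from Lemma~\ref{l.correctors}. For $n\in\N$, write $r:=2^n$, $\delta:=\delta_n$ and $k:=\lceil n^{1/4}\rceil$. Let $\mathcal B_n$ be the event that~\eqref{e.good}, with $(\phi,\sigma)=(\phi_k,\sigma_k)$, fails for some $\xi\in\delta\Zd\cap B_{1/\delta}$. Define
\[
\Y:=\sup\left(\{1\}\cup\{2^{n+1}\,:\,\mathcal B_n\mbox{ occurs}\}\right).
\]
We will show that $\P[\mathcal B_n]\leq Cr^{-\theta}$ and that, under (P4), $\P[\mathcal B_n]\leq C\exp(-r^s)$. Summing over $2^{n+1}>t$ then gives~\eqref{e.tail3} and, as the range of $s$ is open, \eqref{e.tail4}. In both cases we may assume that $n$ is larger than a constant.

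\smallskip

\emph{Step 1.} We bound $\P[\mathcal B_n]$ in terms of the mixing rate. Let $A:=\exp(Cn^{3/4})$, with $C$ so large that $A$ exceeds $\delta^{-d-5}$, the cardinality of $\delta\Zd\cap B_{1/\delta}$, the range $\ell_{k+1}$, and the right side of~\eqref{e.crude} for $|\xi|\leq1/\delta$. Note that $A$ grows more slowly than any power of $r$.

Fix $\xi\in\delta\Zd\cap B_{1/\delta}$. The field $Y:=\chi_{\ell_{k+1}}*|\h_k|^2$ is continuous, $2A$--local and bounded by $A^2$. By~\eqref{e.scales} and~\eqref{e.crude}, the left side of~\eqref{e.good} is almost surely at most
\[
2^d\left((\chi_{2r}*Y)(0)+A^2r^{-2}\right).
\]
For large $n$ we have $2^{d+1}\delta\leq1$ and, by~\eqref{e.small},
\[
\langle Y\rangle+A^2r^{-2}\leq C\delta^{-2}\exp\big(-cn^{1/4}\big)+A^2r^{-2}\leq\delta^{d+5}.
\]
Hence~\eqref{e.good} holds unless $(\chi_{2r}*Y)(0)-\langle Y\rangle\geq A^{-1}$. Apply Lemma~\ref{l.moments} to $A^{-2}Y$, followed by Chebyshev's inequality and a union bound over $\xi$. For every $\ell\geq2A$ and every integer $m\geq1$, we get
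\begin{equation}\label{e.bad}
\P[\mathcal B_n]\leq A\left[CA^3\left(m^{1/2}(\ell/r)^{d/2}+\varrho(\ell)^{1/(2m)}+r^{-1}\right)\right]^{2m}.
\end{equation}

\emph{Step 2.} We choose $\ell$ and $m$. Under (P3), let $\theta':=(\theta+\beta)/2$ and $\ell:=r^{\theta'/\beta}$, so that $\varrho(\ell)\leq Cr^{-\theta'}$. Fix $m$, independent of $n$, so large that $(\ell/r)^{dm}$ and $r^{-2m}$ are at most $r^{-\theta'}$. Then~\eqref{e.bad} gives
\[
\P[\mathcal B_n]\leq CA^{6m+1}r^{-\theta'}\leq Cr^{-\theta}.
\]
Under (P4), let $s_*:=d\gamma/(d+\gamma)$ and $\ell:=r^{d/(d+\gamma)}$, so that $(r/\ell)^d=\ell^\gamma=r^{s_*}$. Given $s\in(0,s_*)$, take $m:=\lceil r^s\rceil$. The square bracket in~\eqref{e.bad} is at most
\[
CA^3\left(r^{-(s_*-s)/2}+\exp\left(-\tfrac14r^{s_*-s}\right)+r^{-1}\right),
\]
which is less than $e^{-1}$ for large $n$. Thus $\P[\mathcal B_n]\leq A\exp(-2r^s)\leq C\exp(-r^s)$.
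\end{proof}

\section{The proof of Proposition~\ref{p.compare}}\label{s.compare}

In each ball of radius $\delta r$, we use monotonicity to compare $u$ with a single corrected affine function. We then integrate the resulting inequality over the center of the ball. In this section, constants depend only on $(d,\Lambda,K)$.

\begin{proof}[Proof of Proposition~\ref{p.compare}]
By scaling, we take $r=1$. Replacing $u$ by the solution in $B_2$ with the same boundary values and zero right side changes it by at most $C\|f\|_{L^2(B_2)}$ in $H^1(B_2)$, as one sees by testing with the difference. We may therefore assume that $f=0$ and $\inf_b\|u-b\|_{L^2(B_2)}\leq C$.

Let $v\in u+H^1_0(B_1)$ solve $\nabla\cdot\ahom(\nabla v)=0$. In $B_1$, define
\[
w:=u-v,\qquad\jj:=\a(\nabla u,\cdot)-\ahom(\nabla v),\qquad H:=1+|\nabla u|^2+|\nabla v|^2,
\]
and extend these functions by zero to $\Rd$. By the two equations and~\eqref{e.meyers},
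\begin{equation}\label{e.global}
\int_{\Rd}\nabla w\cdot\jj=0,\qquad|\nabla w|^2+|\jj|^2\leq CH,\qquad\|H\|_{L^{1+\ep/2}}\leq C.
\end{equation}
We must show that $\|w\|_{L^2}\leq C\delta^\nu$, and we may assume that $\delta$ is small. Let $\eta$ be the probability density proportional to $(1-|x|/\delta)_+^2$. It satisfies
\begin{equation}\label{e.eta}
\eta\leq C\delta^{-d}\qquad\mbox{and}\qquad|\nabla\eta|^2\leq C\delta^{-d-2}\eta.
\end{equation}

\emph{Step 1.} We choose a slope near each interior point. Set $t:=\delta^{\alpha/(2d)}\geq\delta$. Fix $y\in B_{1-2t}$ and write $B:=B_\delta(y)$. By~\eqref{e.DGN} in $B_{2t}(y)$ and the Poincar\'e inequality, $|\nabla v(y)|\leq Ct^{-d/2}\leq C\delta^{-1/4}$, and the oscillation of $\nabla v$ in $B$ is at most $C\delta^\alpha t^{-\alpha-d/2}\leq Ct$. Hence there is $\xi\in\delta\Zd\cap B_{1/\delta}$ such that
\begin{equation}\label{e.xi}
|\nabla v-\xi|\leq Ct\quad\mbox{in } B.
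\end{equation}
Take $(\phi,\sigma)$ as in~\eqref{e.good} for this slope, and set $\h:=\a(\xi+\nabla\phi,\cdot)-\ahom(\xi)-\nabla\cdot\sigma$. Then
\begin{equation}\label{e.localgood}
\fint_B\left(|\h|^2+|\phi|^2+|\sigma|^2\right)\leq\delta^4.
\end{equation}

\emph{Step 2.} We show that, for every $y\in B_{1-2t}$,
\begin{equation}\label{e.local}
\frac1{8\Lambda}\left|(\eta*\nabla w)(y)\right|^2\leq\big(\eta*(\nabla w\cdot\jj)\big)(y)+Ct\fint_{B_\delta(y)}H.
\end{equation}
Write $\eta_y:=\eta(\cdot-y)$ and
\[
P:=\nabla u-\xi-\nabla\phi,\qquad Q:=\a(\nabla u,\cdot)-\a(\xi+\nabla\phi,\cdot).
\]
The vector field $Q+\h=\a(\nabla u,\cdot)-\ahom(\xi)-\nabla\cdot\sigma$ is divergence-free, and
\[
P\cdot Q=(\nabla u-\xi)\cdot\left(\a(\nabla u,\cdot)-\ahom(\xi)\right)-(\nabla u-\xi)\cdot(\nabla\cdot\sigma)-\nabla\phi\cdot(Q+\h)-P\cdot\h.
\]
We integrate this identity against $\eta_y$ and bound the left side from below by~\eqref{e.mono}. In the first term on the right we replace $\xi$ by $\nabla v$, using~\eqref{e.xi}. In the second and third we integrate by parts. The derivative falls only on $\eta_y$, because $\sigma$ is skew-symmetric and $Q+\h$ is divergence-free. This yields
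\begin{multline*}
\frac1{2\Lambda}\int\eta_y\left(|P|^2+|Q|^2\right)\leq\int\eta_y\nabla w\cdot\jj+Ct\fint_BH\\
+\int|\nabla\eta_y|\big(|\sigma||\nabla u-\xi|+|\phi||\h|\big)+\int\big(|\nabla\eta_y||\phi||Q|+\eta_y|P||\h|\big).
\end{multline*}
In $B$ we have $H\geq1$ and $|\nabla u-\xi|^2\leq CH$. By~\eqref{e.eta}, \eqref{e.localgood} and the Cauchy--Schwarz inequality, the first integral on the last line is at most $C\delta\fint_BH$. By Young's inequality, the second is at most
\[
\frac1{4\Lambda}\int\eta_y\left(|P|^2+|Q|^2\right)+C\fint_B\left(\delta^{-2}|\phi|^2+|\h|^2\right),
\]
and the last term here is at most $C\delta^2$. Therefore
\[
\frac1{4\Lambda}\int\eta_y|P|^2\leq\int\eta_y\nabla w\cdot\jj+Ct\fint_BH.
\]
This gives~\eqref{e.local} by Jensen's inequality, since~\eqref{e.xi} and~\eqref{e.localgood} imply that
\[
\left|(\eta*\nabla w)(y)-\int\eta_yP\right|=\left|\int\eta_y(\xi-\nabla v)-\int\phi\nabla\eta_y\right|\leq Ct.
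\]

\emph{Step 3.} We integrate in $y$. For $y\notin B_{1-2t}$, the pointwise bound in~\eqref{e.global} shows that~\eqref{e.local} holds with $C$ in place of $Ct$. Integrating over all $y\in\Rd$, the first term on the right side of~\eqref{e.local} disappears by~\eqref{e.global}. H\"older's inequality then gives
\[
\|\nabla(\eta*w)\|_{L^2}^2\leq Ct\int_{B_1}H+C\int_{B_1\setminus B_{1-3t}}H\leq Ct^{\ep/(2+\ep)}=C\delta^{2\nu},
\]
where the last equality defines $\nu(d,\Lambda)\in(0,1)$. As $\eta*w$ is supported in $B_2$, the Poincar\'e inequality yields
\[
\|w\|_{L^2}\leq\|w-\eta*w\|_{L^2}+\|\eta*w\|_{L^2}\leq\delta\|\nabla w\|_{L^2}+C\delta^\nu\leq C\delta^\nu.\qedhere
\]
\end{proof}

\appendix

\section{A consequence of the mixing conditions}\label{s.mixing}

The following lemma is an instance of the classical method of moments; compare~\cite[Appendix A]{AM}. Keeping track of the order of the moment lets us use it under both (P3) and (P4).

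\begin{lemma}\label{l.moments}
Assume (P2) and~\eqref{e.mixing}, with $\varrho$ nonincreasing. Let $\ell>0$, and let $Y$ be a continuous, real-valued, $\ell$--local field with $|Y|\leq1$ almost surely. For all $L\geq1$, $x\in\Rd$ and integers $m\geq1$,
\[
\E\left[\left|(\chi_L*Y)(x)-\langle Y\rangle\right|^{2m}\right]^{1/(2m)}\leq C(d)\left(m^{1/2}(\ell/L)^{d/2}+\varrho(\ell)^{1/(2m)}+L^{-1}\right).
\]
\end{lemma}

\begin{proof}
The function $\E[Y]$ is periodic and bounded by $1$, so its average over $B_L(x)$ is within $C/L$ of $\langle Y\rangle$. It remains to treat $Z:=\frac12(Y-\E[Y])$. Each $Z(y)$ is centered, bounded by $1$ and $\F_{B_{2\ell}(y)}$--measurable, and
\[
\E\left[(\chi_L*Z)(x)^{2m}\right]=\fint_{B_L(x)^{2m}}\E\left[Z(y_1)\cdots Z(y_{2m})\right]dy_1\cdots dy_{2m}.
\]
Call two indices $i\neq j$ \emph{neighbors} if $|y_i-y_j|<5\ell$.

If some index has no neighbor, then the integrand is the covariance of two random variables $X,X'$ which are bounded by $1$ and depend on regions at distance at least $\ell$. It is at most $4\varrho(\ell)$, by~\eqref{e.mixing} and the identity
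\[
\cov[X,X']=\int_{-1}^1\int_{-1}^1\left(\P[X>s,\,X'>t]-\P[X>s]\,\P[X'>t]\right)ds\,dt.
\]

Suppose instead that every index has a neighbor. Call a set of indices \emph{dominating} if every index outside it has a neighbor inside it. A maximal set containing no pair of neighbors is dominating, and so is its complement. By enlarging the smaller of the two, we find a dominating set with exactly $m$ elements. There are at most $4^m$ choices for this set. Once its points are placed, each of the other $m$ points lies in a union of $m$ balls of radius $5\ell$. Altogether,
\[
\E\left[(\chi_L*Z)(x)^{2m}\right]\leq4\varrho(\ell)+\left(4m(5\ell/L)^d\right)^m.\qedhere
\]
\end{proof}

\section{Small solutions}\label{s.small}

Here we justify the second paragraph of Remark~\ref{r.compare}. A nonlinear map can contain infinitely many independent linear equations, one for each range of small slopes. In any given ball, some of them will reproduce the counterexample of Meyers~\cite{Me}.

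\begin{proposition}\label{p.small}
There are constants $c>0$ and $\mu\in(0,1)$, and a law $\P$ with a finite range of dependence which satisfies (P2) and (P1) with $K_0=0$, such that the following is true almost surely. For every integer $R\geq1$ there are solutions $u_j$ of~\eqref{e.pde} with $f=0$, whose sizes $M_j$ in the sense of~\eqref{e.M} tend to zero, and
\[
\lim_{j\to\infty}M_j^{-2}\fint_{B_r}|\nabla u_j|^2=c\,(R/r)^{2-2\mu}\quad\mbox{for all } r\in(0,R).
\]
\end{proposition}

\begin{proof}
Let $\epsilon>0$ be small, $e(x):=x/|x|$ (with $e(0):=0$) and $A(x):=I+\epsilon\,e(x)\otimes e(x)$. Define $\mu\in(0,1)$ by $(1+\epsilon)\mu(\mu+d-2)=d-1$. In polar coordinates, one checks that $U(x):=x_1|x|^{\mu-1}$ is an $H^1_{\mathrm{loc}}$ solution of $\nabla\cdot A\nabla U=0$.

For $j\geq1$, choose smooth functions $\vartheta_j:\R\to[0,1]$, with disjoint compact supports and uniformly bounded $C^2$ norms, such that $\vartheta_j=1$ on $[-10^j-j,-10^j+j]$. Let $w_{z,j}$, for $z\in\Zd$ and $j\geq1$, be independent and identically distributed, taking each value in $\Zd$ with positive probability. For $x\in z+[0,1)^d$, set
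\[
W(\xi,x):=\frac12|\xi|^2+\frac\epsilon2\sum_{j\geq1}\vartheta_j(\log|\xi|)\,\big(e(x-z+w_{z,j})\cdot\xi\big)^2,\qquad W(0,x):=0.
\]
For small $\epsilon$ we have $\frac12I\leq D^2_\xi W\leq2I$. Let $W^*$ be the Legendre transform of $W$ in $\xi$. Then $F(\xi,q,x):=W(\xi,x)+W^*(q,x)$ is a nonnegative element of $\Omega$, with $\a=\nabla_\xi W$. Its law is stationary and has a finite range of dependence.

Fix $R$. Almost surely, there are infinitely many $j$ such that $w_{z,j}=z$ for every cell meeting $B_R$, and we consider only these. With $\lambda_j:=\exp(-10^j)$, the map $\a_j(\xi,x):=\lambda_j^{-1}\a(\lambda_j\xi,x)$ equals $A(x)\xi$ for $x\in B_R$ and $e^{-j}<|\xi|<e^j$. Let $u_j$ solve~\eqref{e.pde} with $f=0$ and boundary values $\lambda_jU$. By monotonicity and dominated convergence,
\[
\|\lambda_j^{-1}\nabla u_j-\nabla U\|_{L^2(B_R)}\leq C\,\|\a_j(\nabla U,\cdot)-A\nabla U\|_{L^2(B_R)}\longrightarrow0.
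\]
The conclusion follows since $U$ is homogeneous of degree $\mu$.
\end{proof}

This law satisfies (P3) and (P4) for all $\beta$ and $\gamma$. As $R/r$ can be arbitrarily large, the estimate $\fint_{B_r}|\nabla u|^2\leq CM^2$ cannot hold, for $K_0=0$, above a radius which stays bounded as $M\to0$. Nor can it hold above such a radius with bounds uniform in $K_0\in(0,1)$. Otherwise there would be a deterministic $r$ such that, for each $K_0=1/i$, with probability at least $\frac12$, the estimate holds at radius $r$ for all $R\geq2r$ and all solutions with $M\leq1$. With probability at least $\frac12$ it would then hold for infinitely many $i$, contradicting Proposition~\ref{p.small}.

\end{document}
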